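\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bpf}{\noindent{\sc Proof} : }
\newcommand{\epf}{\hfill$\diamondsuit$\vspace{.4cm}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Pardoux--Wakolbinger decomposition\\ in the ancestral mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pardoux and Wakolbinger showed that the flow of Feller branching diffusions with a nonlinear drift, regarded as a path--valued process of the ancestral mass, is compensated by a Girsanov transform of Feller's excursion measure. We give a short proof under the same assumptions. It rests on one estimate: a size--biased small population forgets its initial value before the drift has had time to act. The estimate gives an explicit rate of convergence, and it also yields the intensity of the jumps and the generator.
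\end{abstract}
{\small {\bf Subject classification:} 60J25, 60J60, 60J80.}\\
{\small {\bf Keywords and phrases:} Feller diffusion with interaction, excursion measure, Girsanov transform, squared Bessel process.}

\section{Introduction}

Let $W$ be a white noise on $\R_+^2$, and for $x\ge0$ let $Z^x$ solve
\begin{equation}\label{eqZ}
Z^x_t=x+\int_0^tf(Z^x_s)\,ds+2\int_0^t\int_0^{Z^x_s}W(ds,d\xi),\qquad t\ge0.
\end{equation}
One thinks of $Z^x_t$ as the size at time $t$ of a population that descends from an ancestral mass $x$, with $f$ describing the interaction between individuals. The use of a single white noise for all $x$ is due to Dawson and Li \cite{DL}. Genealogical representations of such populations are given in \cite{LPW}, \cite{BP} and, for branching mechanisms with jumps, in \cite{BFF}.

When $f=0$, the path $Z^x$ is the sum of the atoms in $[0,x]$ of a Poisson process of excursions with intensity $d\xi\,Q(du)$, where $Q$ is the excursion measure of Pitman and Yor \cite{PY}. For nonlinear $f$, the main theorem of Pardoux and Wakolbinger \cite[Theorem 2]{PW} states that
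\[
Z^x-\int_{[0,x]\times E}u\,L(Z^\xi,u)\,Q(du)\,d\xi,\qquad x\ge0,
\]
is a path--valued martingale. Here $E$ is the path space and $L(z,u)$ is the Girsanov density for a population $u$ that lives on top of a given population $z$. The corresponding form of the generator had been conjectured for logistic $f$ in \cite{PW1}. The purpose of this note is to give a simpler proof, see Theorem \ref{main} below. We know of no earlier proof other than the original one.

The argument of \cite{PW} passes to the limit in Riemann sums over dyadic masses. In these sums the path $z$ and the initial value $y$ of the added population vary together. The limit is controlled through a second Girsanov transformation, a Feynman--Kac formula, and separate continuity results in $t$, in $z$ and in $y$ (Lemma 4.4 to Lemma 4.9 there; numbers refer to the arXiv version).

We replace these steps by one inequality, Proposition \ref{key}. After size--biasing, the added population is a Feller diffusion with immigration. On a short interval $[0,\delta]$ the density $L$ stays within $O(\sqrt\delta)$ of $1$ in mean, and at time $\delta$ the initial value $y$ has been forgotten with probability at least $1-y/(2\delta)$. By the Markov property nothing else matters, and $\delta=y^{2/3}$ gives an error $O(y^{1/3})$, locally uniformly in $t$. We then differentiate from the right in $x$, which keeps $z$ fixed, so that no continuity in $z$ is needed. The representation of $Z^x$ as the sum of its jumps, which \cite{PW} obtain from a coupling with a supercritical Feller diffusion, becomes a corollary.

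Several ingredients are borrowed. The Girsanov description of the increments, their size--biasing, and the use of \eqref{bessel} and \eqref{logL} below come from \cite{PW}. The splitting of the noise in Lemma \ref{cond} is in the spirit of \cite[Section 3]{DL}. Removing an initial piece of a multiplicative functional is Chung's device for proving the strong Feller property, see \cite{Ch} and \cite{CK}. Finding a compensator from conditional difference quotients is Meyer's method of approximate Laplacians \cite{Me}. No result of \cite{PW} is used without proof.

The standing assumptions are those of \cite{PW}. The function $f:\R_+\to\R$ is continuous, $f(0)=0$, and with $F(a,b)=f(a+b)-f(a)$ there are constants $\theta\ge0$ and $C_R<\infty$, $R>0$, such that
\begin{align}
&F(a,b)\le\theta b &&\text{for }a,b\ge0,\label{A1}\\
&|F(a,b)|\le C_R\sqrt b &&\text{for }0\le a\le R,\ 0\le b\le1,\label{A2}\\
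&\int_1^\infty\exp\Big(-\frac12\int_1^v\frac{f(r)}r\,dr\Big)dv=\infty.\label{A3}
\end{align}

Section \ref{s2} identifies the conditional law of an increment of $Z$. Section \ref{s3} contains the estimate. In Section \ref{s4} we prove the theorem, and then derive the intensity of the jumps and the generator.

\section{Basic results}\label{s2}

By \eqref{A1}, $f$ is a linear function minus a continuous nondecreasing one. Hence \cite[Theorems 2.1, 2.3 and 2.5]{DL} apply: equation \eqref{eqZ} has a pathwise unique nonnegative solution, this solution is strong, and $Z^x\le Z^{x+y}$ a.s. for $x,y\ge0$. Let $\G^x$ be the completed $\sigma$--field generated by $Z^\xi$, $\xi\le x$.

Let $E=C(\R_+;\R_+)$, with the topology of locally uniform convergence, and let $E_c$ be the set of paths with compact support. We write $U$ for the coordinate process on $E$, $(\F_t)$ for its filtration, $\zeta=\inf\{t>0:U_t=0\}$, $\|u\|_T=\sup_{t\le T}|u(t)|$ and $\mu[\Phi]=\int\Phi\,d\mu$. Let $\bP_y$ be the law of the critical Feller diffusion $dU_t=2\sqrt{U_t}\,dB_t$, $U_0=y$. It is absorbed at $0$, and $\bP_y(U_t=0)=e^{-y/(2t)}$.

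For $z\in E_c$ put, with $0/0=0$,
\begin{equation}\label{defL}
L_t(z,U)=\exp\Big(\frac14\int_0^t\frac{F(z_s,U_s)}{U_s}\,dU_s-\frac18\int_0^t\frac{F(z_s,U_s)^2}{U_s}\,ds\Big),\qquad L(z,U)=L_\zeta(z,U).
\end{equation}
By \eqref{A2}, $F(z_s,v)^2/v$ is bounded as long as $v$ is, so these variables are well defined under $\bP_y$. We take versions of the stochastic integrals that are jointly measurable in $z$ and the path \cite{SY}, and we write $L_t$ and $L$ when $z$ is fixed.

\begin{lemma}\label{girs}
For $z\in E_c$ and $y>0$, the equation
\begin{equation}\label{eqV}
V_t=y+\int_0^tF(z_s,V_s)\,ds+2\int_0^t\sqrt{V_s}\,dB_s
\end{equation}
has a nonnegative weak solution. Every such solution belongs a.s. to $E_c$ and has the law $L(z,u)\bP_y(du)$. In particular $\bP_y[L]=1$. Moreover, for $T,\eps>0$,
\begin{equation}\label{apriori}
\P(\|V\|_T\ge\eps)\le ye^{\theta T}/\eps,\qquad \E\|V\|_T<\infty.
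\end{equation}
\end{lemma}
\bpf
The coefficients are continuous and vanish at $V=0$, so a nonnegative weak solution exists up to explosion \cite[Theorem IV.2.3]{IW}. By \eqref{A1}, $e^{-\theta t}V_t$ is a nonnegative supermartingale. Thus $V$ does not explode, is absorbed at $0$, and satisfies the first bound in \eqref{apriori} as well as $\E V_t\le ye^{\theta t}$. The stochastic integral $m$ in \eqref{eqV} is therefore square integrable, and the second bound follows from $\|V\|_T\le y+\theta\int_0^TV_s\,ds+\|m\|_T$.

Once $z$ has vanished, the drift of $V$ is $f(V)$. The scale function of this diffusion is infinite at $\infty$ by \eqref{A3}, and $0$ is accessible because $f(r)/r$ is integrable at $0$ by \eqref{A2}. By Feller's test \cite[Proposition 5.5.32]{KS}, $V$ hits $0$ a.s.

Let $P$ be the law of $V$ and $\tau_n=n\wedge\inf\{t:U_t\ge n\}$. Up to $\tau_n$ the bracket of $\log L_t$ is bounded. Girsanov's theorem and uniqueness for the Feller diffusion give $P=L_{\tau_n}\bP_y$ on $\F_{\tau_n}$. On $\{\zeta<\tau_n\}$ the whole path is known at time $\tau_n$, and $L_{\tau_n}=L$. So $P=L\,\bP_y$ on these events, which increase to an event of full measure under both $P$ and $\bP_y$.
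\epf

The case $z=0$ shows that $Z^x\in E_c$ a.s. and that $\E\|Z^x\|_T<\infty$.

\begin{lemma}\label{cond}
For $x\ge0$ and $y>0$, the conditional law of $V=Z^{x+y}-Z^x$ given $\G^x$ is $L(Z^x,u)\bP_y(du)$.
\end{lemma}
\bpf
Take an independent copy $W'$ of $W$, let $(\mathcal H_t)$ be the filtration of $(W,W')$, and put $\rho_s=V_s+\one_{\{V_s=0\}}$. Define
\[
\widetilde W(ds,d\xi)=\one_{\{\xi\le Z^x_s\}}W(ds,d\xi)+\one_{\{\xi>Z^x_s\}}W'(ds,d\xi),\qquad
B_t=\int_0^t\int_{Z^x_s}^{Z^x_s+\rho_s}\frac{W(ds,d\xi)}{\sqrt{\rho_s}}.
\]
By L\'evy's characterization, $\widetilde W$ is a white noise, $B$ is a Brownian motion, and their increments after any time $t$ are independent of each other and of $\mathcal H_t$. Hence $B$ is also a Brownian motion in the filtration $\mathcal H_t\vee\sigma(\widetilde W)$. For $\xi\le x$ the process $Z^\xi$ solves \eqref{eqZ} with $\widetilde W$ in place of $W$, so $\G^x\subset\sigma(\widetilde W)$ up to null sets. Finally, $V$ satisfies \eqref{eqV} with this $B$ and $z=Z^x$. Condition on $\widetilde W$ and apply Lemma \ref{girs}.
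\epf

By Lemma \ref{cond} and \eqref{apriori},
\[
\P\big(\|Z^{x+y}-Z^x\|_T\ge\eps\,\big|\,\G^x\big)\le ye^{\theta T}/\eps .
\]
Recall the Dynkin--Kinney criterion \cite[Chapter III, \S4]{GS}. A process with values in a complete separable metric space has a c\`adl\`ag version if, for each $\eps>0$, the conditional probability given the past of moving by at least $\eps$ in a step of length $y$ is bounded by a deterministic function of $y$ that tends to $0$ with $y$. Applying it in $C([0,T])$ for $T=1,2,\dots$, we obtain a version of $x\mapsto Z^x$ that is c\`adl\`ag in $E$, and we work with it from now on. It is nondecreasing, so a.s. all the paths $Z^x$ and $Z^{x-}$ lie in $E_c$.

\section{Connection with a Feller diffusion with immigration}\label{s3}

For $y\ge0$, let $\bQ_y$ be the law of the solution of $dU_t=4\,dt+2\sqrt{U_t}\,d\beta_t$, $U_0=y$, where $\beta$ is a Brownian motion. This is the squared Bessel process of dimension $4$. Let $Q$ be the excursion measure of the critical Feller diffusion. It is carried by the paths that start from $0$ and are absorbed at a time $\zeta\in(0,\infty)$, and it is Markovian with the transitions of $(\bP_y)$ and the entrance law $(2t)^{-2}e^{-v/(2t)}dv$, $v>0$.

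We use three classical facts, which do not involve $f$. For the first see \cite[Section 3]{PY} or \cite[Section 2]{DL2}, and for the other two see \cite[Chapter XI, \S1]{RY}.
\begin{itemize}
\item[(i)] For $y,t>0$, on $\F_t$,
\begin{equation}\label{bias}
y^{-1}U_t\,\bP_y=\bQ_y\qquad\text{and}\qquad U_t\,Q=\bQ_0 .
\end{equation}
\item[(ii)] $\bQ_y$ is the law of the sum of two independent paths with laws $\bQ_0$ and $\bP_y$. The second path vanishes at time $\delta>0$ with probability $e^{-y/(2\delta)}$. Hence, for measurable $k:\R_+\to[0,1]$,
\begin{equation}\label{forget}
\big|\bQ_y[k(U_\delta)]-\bQ_0[k(U_\delta)]\big|\le\frac y{2\delta}.
\end{equation}
\item[(iii)] Under $\bQ_y$, $y\ge0$, we have $U_t>0$ for all $t>0$, and
\begin{equation}\label{bessel}
\sqrt{U_t}=\sqrt y+\frac32\int_0^t\frac{ds}{\sqrt{U_s}}+\beta_t .
\end{equation}
\end{itemize}

Fix $z\in E_c$ and write $F_s=F(z_s,U_s)$. By \eqref{A2} and \eqref{bessel}, $L_t$ is well defined under each $\bQ_y$, $y\ge0$, and
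\begin{equation}\label{logL}
\log L_t=\int_0^t\frac{F_s}{2\sqrt{U_s}}\,d\beta_s-\int_0^t\frac{F_s^2}{8U_s}\,ds+\int_0^t\frac{F_s}{U_s}\,ds .
\end{equation}
The exponential of the first two terms is a supermartingale, and the third term is at most $\theta t$. Thus
\begin{equation}\label{upper}
\bQ_y[L_t]\le e^{\theta t},\qquad y,t\ge0.
\end{equation}

On $\{U_t>0\}$ we have $L(z,U)=L_t(z,U)\,L(z_{t+\cdot},U_{t+\cdot})$. In view of \eqref{bias} and the Markov property, this gives $L$ a meaning $Q$--a.e., the same as in \cite{PW}. By Lemma \ref{girs}, the second factor has conditional mean $1$ given $\F_t$, under $\bP_y$ and under $Q$. Consequently, for $y,t>0$ and any $\F_t$--measurable $H\ge0$,
\begin{equation}\label{transfer}
y^{-1}\bP_y[U_tHL]=\bQ_y[HL_t],\qquad Q[U_tHL]=\bQ_0[HL_t].
\end{equation}

We now compare the two right hand sides. Only the case $H=1$ is needed for Theorem \ref{main}.

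\begin{proposition}\label{key}
Let $z\in E_c$ with $\|z\|_1\le R$. Let $t\ge0$, $0<y\le1$ and $\delta=y^{2/3}$. Let $H$ be a measurable function of $(U_s)_{\delta\le s\le t}$ with values in $[0,1]$, constant if $t<\delta$. Then
\[
\big|\bQ_y[HL_t]-\bQ_0[HL_t]\big|\le Ke^{\theta t}y^{1/3},
\]
where $K$ depends only on $\theta$ and $C_R$.
\end{proposition}
\bpf
Let $v\in\{0,y\}$, $r=t\wedge\delta$ and $\tau=\inf\{s:U_s\ge1\}$. Since $y\le\delta\le1$, we have $\bQ_v[U_\delta]=v+4\delta\le5\delta$. Doob's inequality and \eqref{bessel} then give
\[
\bQ_v(\tau\le\delta)\le5\delta,\qquad
\bQ_v\Big[\int_0^\delta\frac{ds}{\sqrt{U_s}}\Big]\le\frac23\sqrt{5\delta}\le2\sqrt\delta .
\]
Before time $\tau\wedge\delta$ we have $|F_s|\le C_R\sqrt{U_s}$, so by \eqref{logL},
\[
\bQ_v\big[|\log L_{r\wedge\tau}|\big]\le\tfrac12C_R\sqrt\delta+\tfrac18C_R^2\,\delta+2C_R\sqrt\delta .
\]
Now $|L_r-1|=L_r-1+2(1-L_r)^+$ and $(1-L_r)^+\le\one_{\{\tau\le\delta\}}+|\log L_{r\wedge\tau}|$. Together with \eqref{upper}, this shows that
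\begin{equation}\label{small}
\bQ_v\big[|L_r-1|\big]\le K'\sqrt\delta,\qquad K'=\theta e^\theta+10+5C_R+C_R^2/4 .
\end{equation}

By the Markov property at time $\delta$, and by \eqref{upper} for the path $z_{\delta+\cdot}$,
\[
\bQ_v[HL_t]=\bQ_v[L_r\,k(U_\delta)]
\]
for a measurable function $k:\R_+\to[0,e^{\theta t}]$ that does not depend on $v$. (If $t<\delta$, take for $k$ the constant $H$.) Replace $L_r$ by $1$, using \eqref{small} for both values of $v$, and then apply \eqref{forget}. We get
\[
\big|\bQ_y[HL_t]-\bQ_0[HL_t]\big|\le e^{\theta t}\Big(2K'\sqrt\delta+\frac y{2\delta}\Big)=\Big(2K'+\frac12\Big)e^{\theta t}y^{1/3}.
\]
\epf

\section{The decomposition of the path--valued process}\label{s4}

For $z\in E_c$ and $t\ge0$ put $\varphi_t(z)=\bQ_0[L_t(z,U)]$. By \eqref{transfer},
\[
\varphi_t(z)=\int_Eu(t)L(z,u)\,Q(du),\qquad t>0 .
\]
Excursions start from $0$, whereas $Z^x_0=x$. As in \cite{PW}, the path $\int_Eu\,L(z,u)Q(du)$ is therefore understood at $t=0$ by continuous extension. We shall see that this extension exists and equals $\varphi_0(z)=1$.

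\begin{theorem}[Pardoux and Wakolbinger]\label{main}
Assume \eqref{A1}, \eqref{A2} and \eqref{A3}. Then
\begin{equation}\label{decomp}
Z^x=\int_{[0,x]\times E}u\,L(Z^\xi,u)\,Q(du)\,d\xi+M^x,\qquad x\ge0,
\end{equation}
where $M$ is a c\`adl\`ag $(\G^x)$--martingale with values in $C(\R_+;\R)$, equipped with the topology of locally uniform convergence.
\end{theorem}
\bpf
Let $z\in E_c$ and let $V$ solve \eqref{eqV}. By Lemma \ref{girs} and \eqref{transfer}, $\bQ_y[L_t]=y^{-1}\E V_t$, which is continuous in $t\ge0$ by \eqref{apriori}. By Proposition \ref{key} it converges to $\varphi_t(z)$ as $y\to0$, locally uniformly in $t$. Hence $t\mapsto\varphi_t(z)$ is continuous on $\R_+$. As $0\le\varphi_t\le e^{\theta t}$ by \eqref{upper}, the formula
\[
M^x_t=Z^x_t-\int_0^x\varphi_t(Z^\xi)\,d\xi
\]
defines an adapted c\`adl\`ag process with values in $C(\R_+;\R)$, and $\E\|M^x\|_T<\infty$ for all $x$ and $T$. Also $M^x_0=0$. It remains to check the martingale property for each fixed $t>0$.

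Let $0\le a<b$, $A\in\G^a$ and $0<y\le1$. By Lemma \ref{cond} and \eqref{transfer},
\begin{align*}
\E\Big[\one_A\Big(\frac1y\int_b^{b+y}Z^\xi_t\,d\xi-\frac1y\int_a^{a+y}Z^\xi_t\,d\xi\Big)\Big]
&=\int_a^b\E\Big[\one_A\,\frac{Z^{\xi+y}_t-Z^\xi_t}y\Big]d\xi\\
&=\int_a^b\E\Big[\one_A\,\bQ_y[L_t(Z^\xi,U)]\Big]d\xi .
\end{align*}
Let $y\to0$. On the left we use right continuity and the integrable bound $Z^{b+1}_t$. On the right we use Proposition \ref{key} and the bound $e^{\theta t}$. We obtain
\[
\E\big[\one_A(Z^b_t-Z^a_t)\big]=\E\Big[\one_A\int_a^b\varphi_t(Z^\xi)\,d\xi\Big],
\]
that is, $\E[\one_A(M^b_t-M^a_t)]=0$.
\epf

The same computation identifies the jumps. Put $\Delta^\xi=Z^\xi-Z^{\xi-}$, and let $N_Z$ be the point process of the pairs $(\xi,\Delta^\xi)$ with $\Delta^\xi\neq0$.

\begin{corollary}\label{jumps}
The predictable intensity measure of $N_Z$ is $L(Z^{\xi-},u)\,Q(du)\,d\xi$. Almost surely, for all $x\ge0$ and $t>0$,
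\begin{equation}\label{sum}
Z^x_t=\int_{[0,x]\times E}u(t)\,N_Z(d\xi,du),
\end{equation}
and this sum has finitely many nonzero terms.
\end{corollary}
\bpf
Let $0<t_1<\dots<t_n=t$ and $\Psi(u)=\psi(u(t_1),\dots,u(t_n))$, where $\psi\ge0$ is continuous with compact support in $(0,\infty)^n$. Then $\Psi=U_tH$ with $H$ bounded. As $y\to0$,
\[
\frac1y\int_a^b\Psi(Z^{\xi+y}-Z^\xi)\,d\xi\longrightarrow\sum_{a<\xi\le b}\Psi(\Delta^\xi)\qquad\text{a.s.}
\]
Indeed, for small $y$ only those intervals $(\xi,\xi+y]$ contribute that contain one of the finitely many large jumps of $Z_t$ in $(a,b]$, and each such jump is covered for a set of $\xi$ of measure $y$. For $y\le1$ the left hand side is at most $\|H\|_\infty Z^{b+1}_t$. So Lemma \ref{cond}, \eqref{transfer} and Proposition \ref{key} give, for $A\in\G^a$,
\[
\E\Big[\one_A\sum_{a<\xi\le b}\Psi(\Delta^\xi)\Big]=\E\Big[\one_A\int_a^b\int_E\Psi(u)L(Z^\xi,u)\,Q(du)\,d\xi\Big]<\infty .
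\]
The identity extends to the indicators of the sets $\{u(t_i)\in K_i,\ i\le n\}$ with $K_i\subset(0,\infty)$ compact. These sets form a $\pi$--system that generates the Borel field of $E\setminus\{0\}$, and countably many of them cover this space. Since $Z^{\xi-}=Z^\xi$ for all but countably many $\xi$, the first assertion follows. In particular, a.s. all the jumps are paths that stay at $0$ after time $\zeta$.

For fixed $x$ and $t>0$, the right hand side of \eqref{sum} is at most $Z^x_t$. The two sides have the same finite mean, by the first assertion and Theorem \ref{main}, so they are a.s. equal.

To count the terms, let $V$ solve \eqref{eqV} and put $\lambda_s=\frac12\big(\theta+(t+\eps-s)^{-1}\big)$. Since $\lambda'_s+\theta\lambda_s\le2\lambda_s^2$, It\^o's formula and \eqref{A1} show that $\exp(-\lambda_sV_s)$, $s\le t$, is a submartingale. Letting $\eps\to0$, we get $\P(V_t>0)\le c_ty$ with $c_t=\frac12(\theta+t^{-1})$. For $\Psi\le1$ as above, it follows that
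\[
Q[\Psi L]=\lim_{y\to0}y^{-1}\E\Psi(V)\le c_t .
\]
Taking $n=1$ and $\psi\uparrow1$, we see that the mean number of $\xi\le x$ with $\Delta^\xi_t>0$ is at most $c_tx$. As the jumps are absorbed at $0$, both sides of \eqref{sum} are continuous in $t>0$. Their difference is nonnegative and nondecreasing in $x$. Hence \eqref{sum} holds for all $x$ and $t>0$ simultaneously.
\epf

Finally we recover the martingale problem of \cite[Corollary 4.12]{PW}.

\begin{corollary}
For a bounded measurable $g:\R_+\to\R_+$, put $\langle g,z\rangle=\int_0^\infty g(t)z(t)\,dt$, $\Phi_g(z)=e^{-\langle g,z\rangle}$ and
\[
\mathcal A\Phi_g(z)=\Phi_g(z)\int_E\big(e^{-\langle g,u\rangle}-1\big)L(z,u)\,Q(du).
\]
Then $\Phi_g(Z^x)-\Phi_g(Z^0)-\int_0^x\mathcal A\Phi_g(Z^\xi)\,d\xi$, $x\ge0$, is a martingale.
\end{corollary}
\bpf
By \eqref{sum}, the finite nondecreasing function $x\mapsto\langle g,Z^x\rangle$ is the sum of its jumps $\langle g,\Delta^\xi\rangle$. Therefore
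\[
\Phi_g(Z^0)-\Phi_g(Z^x)=\int_{[0,x]\times E}\Phi_g(Z^{\xi-})\big(1-e^{-\langle g,u\rangle}\big)N_Z(d\xi,du).
\]
The integrand is predictable and nonnegative, and the integral is at most $1$. By Corollary \ref{jumps}, its compensator is $-\int_0^x\mathcal A\Phi_g(Z^\xi)\,d\xi$.
\epf

\end{document}
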